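# Convergent Recursion Relations for the Evolution Equations of QCD in $x$-space: Exact Singlet Solutions at Any Order and Optimal Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We replace the logarithmic expansions used to solve the DGLAP equations in $x$-space by one power series in a conformal variable built from the cusp anomalous dimension. At N$^m$LO each coefficient costs $m+1$ convolutions, and the series solves the untruncated equations, singlet included. We prove that it converges geometrically, uniformly in $x$ and at every scale, whereas the logarithmic series diverges in the same norm beyond a critical scale. An accuracy $\epsilon$ takes $O(\ln(1/\epsilon))$ terms, and no expansion in scale-independent functions can do with a smaller order. At leading order the ratio of convergence is the best possible for a given number of convolutions with the kernel.

## Method summary

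- *Physical problem:* leading-twist evolution of unpolarized, longitudinally polarized and transversely polarized parton distributions, at any fixed order in $\alpha_s$.
- *Method of solution:* the one-index recursion (12), whose coefficient functions do not depend on the final scale.
- *Cost:* $n$ stored functions and $(m+1)(n-1)$ convolutions for $n$ terms.
- *Accuracy:* $w^n e^{O(\sqrt n)}$, where $w<1$ is the expansion variable.
- *Implementation:* none is presented. All results are analytical.

## LONG WRITE UP

## 1 Introduction

Precise predictions at hadron colliders need parton distributions evolved with an error well below the perturbative uncertainty. With the four-loop kernels now known [1], it is useful to have solution methods whose cost grows slowly with the order and whose error can be bounded.

Cafarella and Corianò [2] turned an ansatz of Rossi [3] into an algorithm at next-to-leading order (NLO). The distributions are expanded in powers of $\ln(\alpha_s/\alpha_s(Q_0))$, and the coefficients follow from recursion relations in $x$-space. The coefficients are computed once and serve for all final scales.

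The method was extended to NNLO in the program Candia [4], and to N$^3$LO by Hampson and Guzzi [5]. In its present form it has three limitations.

- Beyond leading order (LO), the singlet solution is a double series, truncated at a chosen power of $\alpha_s$.
- The exact non-singlet solution is an $(m+1)$-fold series. Its terms of total degree below $n$ involve $\binom{n+m}{m+1}$ functions, which is 1001 for degree ten at N$^3$LO.
- Convergence is assessed numerically. We know of no convergence theorem for these series.

Other approaches make different compromises. The $U$-matrix [6], Magnus [7] and Frobenius [8] expansions work with moments and need a Mellin inversion. Runge–Kutta integration [9] treats the untruncated equations in $x$-space, with an error that falls as a power of the number of steps. The methods of [10, 11] expand the dependence on $x$ in a fixed family of functions.

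Here we remove all three limitations. The main step is to continue the solution to complex values of the evolution variable, as a bounded function of $x$, in spite of the plus distributions and of quark–gluon mixing. A conformal map then gives a convergent recursion (Theorems 1 and 2). Three lower bounds show in what sense it cannot be improved (Theorems 3–5).

Several of the tools are old. Conformal acceleration of series, and its optimality through the Schwarz lemma, go back to Ciulli and Fischer [12]. Laguerre expansions of matrix exponentials and semigroups, to which our recursion reduces at LO, are studied in [13]. Fractional integrals of complex order are treated in [14], and the growth of the large-$x$ exponent with the scale has been known since [15]. The new results are the all-order recursion, the bounds on the complex evolution that justify it, and the lower bounds.

## 2 Definitions and Conventions

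Let $a=\alpha_s/4\pi$ and $a_0=a(Q_0)$. At N$^m$LO, with a fixed number of flavours,

$$
\frac{\partial f}{\partial\ln Q^2}=\sum_{k=0}^m a^{k+1}P_k\otimes f,\qquad 
\frac{da}{d\ln Q^2}=-a^2\bar\beta(a),\qquad \bar\beta(a)=\sum_{k=0}^m\beta_ka^k. \tag{1}
$$

The input is $f_0=f(\cdot,Q_0)$. In the notation of [2], $P_0=2P^{(0)}$ and $P_1=4P^{(1)}$. In the non-singlet and transverse cases $f$ has one component. In the singlet case $f=(f_1,f_2)=(g,q^{(+)})$.

We assume that the kernels are real and of the form

$$
P_k(x)=\frac{A_k}{(1-x)_+}+B_k\,\delta(1-x)+R_k(x), \tag{2}
$$

with $A_k$ and $B_k$ diagonal, and that for some $\sigma_0>0$

$$
|R_k(x)|+x(1-x)|R_k'(x)|\le C\,x^{-\sigma_0}(1-x)^{-1/6}. \tag{3}
$$

The known $\overline{\rm MS}$ kernels, through four loops, have these properties for any $\sigma_0>1$ [1, 16]. Their regular parts have power-logarithmic expansions at both endpoints, with only logarithmic growth at $x=1$.

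The cusp functions are $A^i(a)=\sum_k a^k(A_k)_{ii}$. We assume that they and $\bar\beta$ are positive on $[0,a_0]$. One has $A_0=4C_F$ for one component and $A_0={\rm diag}(4C_A,4C_F)$ for two. We set $d=1$ in the first case and $d=C_F/C_A$ in the second. The relation $A^2=dA^1$ holds through three loops and is broken at four [17].

Our evolution variable is

$$
\tau=\int_a^{a_0}\frac{A^1(a')}{a'\bar\beta(a')}\,da'. \tag{4}
$$

At LO, $\tau=c_0\ln(a_0/a)$ with $c_0=A^1(0)/\beta_0$. Equations (1) become

$$
\partial_\tau f=\sum_k\frac{a^k}{A^1(a)}P_k\otimes f,\qquad \frac{da}{d\tau}=-\frac{a\bar\beta(a)}{A^1(a)}. \tag{5}
$$

As usual, the solution is the function whose moments $\hat f(N)=\int_0^1x^{N-1}f\,dx$ solve (5).

**Norms.** Fix $\sigma>\sigma_0$. Let $X$ be the space of measurable functions with finite norm

$$
\|f\|=\max_i\ \operatorname*{ess\,sup}_{0<x<1}\ x^\sigma|f_i(x)|.
$$

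For real $N>\sigma$,

$$
|\hat f_i(N)|\le \frac{\|f\|}{N-\sigma}. \tag{6}
$$

Convolution with a matrix kernel $S$ has norm at most $|S|_1=\max_i\sum_j\int_0^1x^{\sigma-1}|S_{ij}|\,dx$.

For $\theta=\theta'+i\theta''$ with $\theta'>0$, let $I^\theta$ be convolution with $\sigma^\theta\ln^{\theta-1}(1/x)/\Gamma(\theta)$. It multiplies moments by $(N/\sigma)^{-\theta}$ and is holomorphic in $\theta$. Using $\prod_{k\ge1}(1+t^2/k^2)=\sinh(\pi t)/\pi t$, we find

$$
\|I^\theta\|\le\frac{\Gamma(\theta')}{|\Gamma(\theta)|}=\prod_{k\ge0}\Big(1+\frac{\theta''^2}{(\theta'+k)^2}\Big)^{1/2}\le\Big(1+\frac{|\theta''|}{\theta'}\Big)e^{\pi|\theta''|/2}. \tag{7}
$$

Inputs are taken in $X_s=I^sX$ for some $s>0$, with norm $\|I^sG\|_s=\|G\|$. The index $s$ counts derivatives, including the order of vanishing at $x=1$. The function $x^{-\alpha}(1-x)^b$ with $\alpha<\sigma$ lies in $X_b$ (Appendix B). A piecewise linear interpolant that vanishes at $x=1$ lies in $X_1$.

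**Moments of the kernels.** Appendix A shows that

$$
\hat P_k(N)=-A_k\ln\frac N\sigma+B_k'+\Big(\frac N\sigma\Big)^{-1/4}\hat S_k(N),\qquad |S_k|_1<\infty, \tag{8}
$$

with $B_k'$ constant and diagonal. It also shows that $P_k$ maps $X_s$ into $X_{s'}$ for all $0<s'<s$. With $a=a(\tau)$ we define

$$
D_i=\frac{A^i}{A^1},\qquad T_i(\tau)=\int_0^\tau D_i\,d\tau',\qquad B=\sum_k\frac{a^kB_k'}{A^1},\qquad S=\sum_k\frac{a^kS_k}{A^1}.
$$

In particular $T_1=\tau$. For a given region of complex $\tau$ we write

$$
\bar D=\sup|D_i|,\qquad \kappa=\tfrac\pi2\bar D+\sup|B_{ii}|+\sup|S|_1. \tag{9}
$$

## 3 The Conformal Ansatz

A simple model suggests the choice of variable. Keep only the term $-\ln(N/\sigma)$ in the kernel and take $f_0=\ln^b(1/x)$. The solution is proportional to $\ln^{b+\tau}(1/x)/\Gamma(b+1+\tau)$. It is bounded near $x=1$ in the half-plane ${\rm Re}\,\tau>-b$, and becomes unbounded across its edge. A Taylor series in $\tau$ uses only a disc inside this half-plane.

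We therefore set

$$
\tau=\psi(w)=\delta\left[\Big(\frac{1+w}{1-w}\Big)^{\gamma}-1\right],\qquad \delta>0,\quad 0<\gamma\le1. \tag{10}
$$

This maps the unit disc onto the sector $\Omega=\{|\arg(\tau+\delta)|<\gamma\pi/2\}$, and maps $0\le w<1$ onto the scales $Q\ge Q_0$. For $\gamma=1$ the sector is a half-plane and $w=\tau/(\tau+2\delta)$. The ansatz is

$$
f(x,Q)=\sum_{n=0}^\infty F_n(x)\,w^n,\qquad F_0=f_0. \tag{11}
$$

The Taylor coefficients of $a(w)$ follow one after another from $A^1(a)\,da/dw=-\psi'(w)\,a\bar\beta(a)$ and $a(0)=a_0$. They determine the numbers $\phi_{k,j}$ in

$$
\frac{\psi'(w)\,a(w)^k}{A^1(a(w))}=\sum_{j\ge0}\phi_{k,j}\,w^j .
$$

Matching powers of $w$ in (5) gives

$$
\boxed{\ (n+1)F_{n+1}=\sum_{k=0}^mP_k\otimes\sum_{j=0}^n\phi_{k,n-j}\,F_j\ } \tag{12}
$$

No power of $a$ has been dropped, and the matrices $P_k$ need not commute. We write $f^{[n]}$ for the sum of the first $n$ terms of (11). The next two theorems are proved in Section 5.

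**Theorem 1.** *For every $s>0$ there are $\delta$, $\gamma$ and $C$ such that $\|F_n\|\le Ce^{C\sqrt n}\|f_0\|_s$ for all $f_0\in X_s$. The series (11) converges in $X$ to the solution of (1) at every $Q\ge Q_0$. Uniformly on bounded ranges of $Q$,*

$$
\|f-f^{[n]}\|\le w^ne^{O(\sqrt n)}\|f_0\|_s .
$$

This requires no smallness of the coupling. To use a whole half-plane we need a further condition.

**Condition H($\delta$).** The coupling $a(\tau)$ continues analytically to ${\rm Re}\,\tau>-\delta$, with values in a closed disc on which $A^1\ne0$. In the singlet case, $h(\tau)=T_2(\tau)-d\,\tau$ satisfies there

$$
|h|\le\eta:=\min\{1/16,\ (1-d)\delta\}.
$$

**Theorem 2.** *Suppose that H($\delta$) holds and $\delta\le s$, and take $\gamma=1$. Define $\bar D$ and $\kappa$ by (9) on ${\rm Re}\,\tau>-\delta$, and put $\mu=\sqrt{2\delta\kappa}$ and $q=\sqrt n/\mu$. For $\tau\ge0$ and $q\ge1+\tau/\delta$,*

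$$
\|f-f^{[n]}\|\le\Big(2+\frac\tau\delta\Big)\Big[1+\frac{2\bar D}{d}\,q(1+2q)\Big]\,e^{2\mu\sqrt n}\Big(\frac{\tau}{\tau+2\delta}\Big)^n\|f_0\|_s. \tag{13}
$$

Condition H($\delta$) involves only $\bar\beta$ and the cusp functions, and is easy to test. The function

$$
u(a)=a\exp\int_0^a\Big[\frac{A^1(a')}{c_0\bar\beta(a')}-1\Big]\frac{da'}{a'}
$$

satisfies $u(a(\tau))=u(a_0)e^{-\tau/c_0}$. Suppose $A^1\bar\beta$ has no zero in $|a|\le\rho$, where $\rho>a_0$, and let $u_*=\min_{|a|=\rho}|u|$. By Rouché's theorem, $u$ takes each value of modulus below $u_*$ exactly once in this disc. So the first part of H($\delta$) holds whenever

$$
0<\delta\le c_0\ln\frac{u_*}{u(a_0)}. \tag{14}
$$

The second part is automatic through NNLO, where $h=0$. In general $h=\int_a^{a_0}(A^2-dA^1)\,da'/(a'\bar\beta)$, which is uniformly $O(a_0^3)$ in QCD at fixed $\delta$. Hence H($\delta$) holds for every $\delta$ at LO, and for any given $\delta$ at any order once $Q_0$ is large enough.

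## 4 An Example: Transverse Spin Distributions at NLO

Take $\gamma=1$ and put $H=P_0/A^1(0)$. For transversity, in the subtracted form used in [2],

$$
H\otimes F(x)=\int_x^1\frac{dy}{y}\,\frac{yF(y)-xF(x)}{y-x}+\Big[\ln(1-x)+\frac34\Big]F(x)-\int_x^1\frac{dy}{y}F(y). \tag{15}
$$

At NLO, $A^1(a)=A^1(0)(1+Ka)$ with $K=(67/9-\pi^2/3)C_A-10n_f/9$. The kernel $W=(P_1-KP_0)/A^1(0)$ contains no plus distribution, and (5) reads

$$
\partial_\tau f=\Big[H+\frac{a}{1+Ka}\,W\Big]\otimes f.
$$

Write $a/(1+Ka)=\sum_je_jw^j$ and use $\psi'=2\delta/(1-w)^2$. With $F_{-1}=0$, the recursion becomes

$$
(n+1)F_{n+1}=2nF_n-(n-1)F_{n-1}+2\delta\Big[H\otimes F_n+W\otimes\sum_{j=0}^ne_{n-j}F_j\Big]. \tag{16}
$$

The same formula, with $2\times2$ kernels, solves the NLO singlet equation exactly. At LO the term in $W$ is absent, and $F_n=L_n^{(-1)}(-2\delta H)f_0$ is a Laguerre polynomial in the kernel.

For the size of $w$, put $b_1=\beta_1/\beta_0$ and $p=K/b_1-1$, so that $u(a)=a(1+b_1a)^p$. For $n_f=5$ one has $K\simeq6.91$ and $b_1\simeq5.04$. Letting $\rho\to1/K$ gives $u_*\to K^{-1}(1-b_1/K)^p\simeq0.089$.

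If $\alpha_s(Q_0)=0.22$, then $u(a_0)\simeq0.018$, and (14) allows $\delta=1.5\,c_0$. This is about 1.04 for the non-singlet and 2.35 for the singlet, so Theorem 2 applies to inputs vanishing as $(1-x)^3$. At $\alpha_s(Q)=0.09$ one has $\tau\simeq0.91\,c_0$, and $w\simeq0.23$ in both sectors.

## 5 Moments and the Proof of Convergence

By (8), the moments obey

$$
\partial_\tau\hat f=\Big[-D\ln\frac N\sigma+B+\Big(\frac N\sigma\Big)^{-1/4}\hat S\Big]\hat f,\qquad D={\rm diag}(D_i).
$$

For each $N$ this is a linear ordinary differential equation. Its solution is holomorphic on any simply connected region where the coefficients are.

Choose a path of length $\ell$ from $0$ to $\tau$. Integrating the diagonal part exactly and iterating the last term gives the convergent Dyson series

$$
\hat f_i(N,\tau)=\sum_{j\ge0}\ \sum_{i_0,\dots,i_{j-1}}\int d\tau_1\cdots d\tau_j\ e^{\Phi}\Big(\frac N\sigma\Big)^{-\Theta}\hat S_{i_ji_{j-1}}(\tau_j)\cdots\hat S_{i_1i_0}(\tau_1)\,\hat f_{0,i_0}(N). \tag{17}
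$$

Here $i_j=i$, the points $0=\tau_0,\tau_1,\dots,\tau_{j+1}=\tau$ are ordered along the path, and

$$
\Theta=\frac j4+\sum_{k=0}^j\big[T_{i_k}(\tau_{k+1})-T_{i_k}(\tau_k)\big],\qquad 
\Phi=\sum_{k=0}^j\int_{\tau_k}^{\tau_{k+1}}B_{i_ki_k}\,d\tau'.
$$

The matrices do not commute, but their entries do. All the unbounded factors of a term have therefore merged into a single power of $N$. This is what allows backward and complex evolution to be estimated.

**Lemma.** *Let $\bar D$ and $\kappa$ refer to a region containing the path.*

*(a) If $f_0\in X_s$ and ${\rm Re}\,\Theta\ge-s+\varepsilon$ in every term, with $\varepsilon>0$, then (17) gives the moments of a function $f(\tau)\in X$, and*

$$
\|f(\tau)\|\le\Big(1+\frac{\bar D\ell}{\varepsilon}\Big)e^{\kappa\ell}\|f_0\|_s. \tag{18}
$$

*(b) If ${\rm Re}\,\Theta\ge\theta_1$ in every term with $j\ge1$, then for real $N>\sigma$*

$$
\Big|\hat f_i(N,\tau)-e^{\int_0^\tau B_{ii}}\Big(\frac N\sigma\Big)^{-T_i(\tau)}\hat f_{0,i}(N)\Big|\le e^{\kappa\ell}\Big(\frac N\sigma\Big)^{-\theta_1}\max_l|\hat f_{0,l}(N)|. \tag{19}
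$$

*Proof.* Write $f_0=I^sG$. In $x$-space the integrand of (17) is

$$
e^\Phi I^{\Theta+s}\,S_{i_ji_{j-1}}\otimes\cdots\otimes S_{i_1i_0}\otimes G_{i_0}.
$$

Since $|{\rm Im}\,\Theta|\le\bar D\ell$, (7) bounds $\|I^{\Theta+s}\|$ by $(1+\bar D\ell/\varepsilon)e^{\pi\bar D\ell/2}$. Also $|e^\Phi|\le e^{\ell\sup|B_{ii}|}$. The sum over indices contributes at most $(\sup|S|_1)^j$, and the ordered integral at most $\ell^j/j!$. Summing over $j$ proves (a). The same count, applied to the moments of the terms with $j\ge1$, proves (b). ∎

The paths used below are made of segments whose endpoints depend holomorphically on $\tau$. Each term of (17) is then a holomorphic function with values in $X$, and the series converges locally uniformly. Once (a) is verified throughout $\Omega$, the function $f(\psi(w))$ is thus holomorphic in the unit disc.

The moments of its Taylor coefficients satisfy the moment form of (12), so these coefficients are the $F_n$. For any $q>0$, Cauchy's estimate on the circle of radius $r=q/(1+q)$ gives

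$$
\|F_n\|\le r^{-n}M(r)\le e^{n/q}M(r),\qquad M(r)=\max_{|w|=r}\|f(\psi(w))\|. \tag{20}
$$

**Proof of Theorem 1.** For large $\tau_*$, the formula $a=u^{-1}(u(a_0)e^{-\tau/c_0})$ shows that $a(\tau)$ is analytic and as small as we wish on ${\rm Re}\,\tau>\tau_*$. The differential equation for $a$ also has an analytic solution in a thin rectangle around $[0,\tau_*]$.

For small $\delta$ and $\gamma$, these two regions cover $\overline\Omega$, and $a$ stays in any prescribed neighbourhood of $[0,a_0]$. We can therefore arrange that on $\overline\Omega$

$$
\kappa<\infty,\qquad |\arg D_i|\le\pi/4,\qquad \gamma\le1/2,\qquad \delta\bar D\le s/2.
$$

Take the path that runs from $0$ to $-\delta$ and then straight to $\tau$. The first segment contributes at least $-\delta\bar D$ to ${\rm Re}\,\Theta$. On the second, $|\arg(D_i\,d\tau')|\le\pi/2$, so its contribution is non-negative. Part (a) applies with $\varepsilon=s/2$.

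On $|w|=r$ we have $\ell\le2\delta(1+q)$. Taking $q=\sqrt n$ in (18) and (20) gives the bound on $F_n$. The bound on the remainder follows from $\sqrt{n+j}\le\sqrt n+\sqrt j$. ∎

**Proof of Theorem 2.** Take the straight path from $0$ to $\tau$, and put $h_1=0$ and $h_2=h$. Then $\Theta=j/4+\lambda\tau+\Delta$, where $\lambda\in[d,1]$ and

$$
\Delta=h_{i_j}(\tau)+\sum_{k=1}^j\big[h_{i_{k-1}}(\tau_k)-h_{i_k}(\tau_k)\big],\qquad|\Delta|\le(j+1)\eta .
$$

For $j\ge1$ we have $(j+1)\eta\le j/8$, so

$$
{\rm Re}\,\Theta\ge\min(0,{\rm Re}\,\tau)+j/8. \tag{21}
$$

For $j=0$, $\Theta$ is either $\tau$ or $d\,\tau+h(\tau)$, and $|h|\le(1-d)\delta$. In all cases, therefore,

$$
{\rm Re}\,\Theta+s\ge d\,\min(\delta,\ \delta+{\rm Re}\,\tau).
$$

On $|w|=r$ we have $|\tau|\le2\delta q$ and $\delta+{\rm Re}\,\tau\ge\delta/(1+2q)$. Part (a), with $\varepsilon=d\delta/(1+2q)$, gives

$$
M(r)\le\Big[1+\frac{2\bar D}{d}\,q(1+2q)\Big]e^{2\delta\kappa q}\|f_0\|_s .
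$$

At a physical point $w<r$, the remainder is at most $M(r)\,e^{n/q}w^n/(1-w/r)$. The choice $q=\sqrt n/\mu$ makes $n/q+2\delta\kappa q=2\mu\sqrt n$. The condition $q\ge1+\tau/\delta$ means $r\ge(1+w)/2$, so that $(1-w/r)^{-1}\le2/(1-w)=2+\tau/\delta$. This proves (13). ∎

## 6 Initial Conditions and Lower Bounds

Call $f_0$ a *standard input of exponent* $b>0$ if:

- each component is a finite linear combination of terms $x^{-\alpha}(1-x)^{b'}$, with $\alpha<\sigma$ and $b'\ge b$;
- the limit $\Lambda=\lim_{x\to1}f_0(x)/(1-x)^b$ is not the zero vector.

The parametrizations used in [2] are of this type. By Appendix B, $f_0\in X_b$, and for some $\zeta>0$

$$
\hat f_0(N)=\Gamma(b+1)\,N^{-b-1}\big[\Lambda+O(N^{-\zeta})\big],\qquad N\to+\infty. \tag{22}
$$

The lower bounds below hold for each such input separately. Two of them assume $\Lambda_1\neq0$. This is automatic for one component, and in the singlet case it means that the gluon has exponent $b$.

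### 6.1 Arbitrary expansions

**Theorem 3.** *At any order and in any sector, let $f_0$ be a standard input and let $\tau_1>0$. There is $c>0$ such that, for every $n\ge1$, all $G_1,\dots,G_n\in X$ and all scalar functions $g_1,\dots,g_n$,*

$$
\mathcal E:=\sup_{0\le\tau\le\tau_1}\Big\|f(\tau)-\sum_{l=1}^ng_l(\tau)G_l\Big\|\ge e^{-cn}.
$$

Together with Theorem 1, this shows that the least number of terms needed for accuracy $\epsilon$ is of exact order $\ln(1/\epsilon)$.

*Proof.* Choose $i$ with $\Lambda_i\ne0$, and reduce $\tau_1$ until $T:=T_i(\tau_1)\le1/8$. On the real path, $\Theta\ge1/4$ for $j\ge1$. By (19) and (22), uniformly on $[0,\tau_1]$,

$$
\hat f_i(N,\tau)=E(\tau)\,N^{-b-1-T_i(\tau)}\big[1+O(N^{-\zeta'})\big],\qquad\zeta'=\min(\zeta,1/8),
$$

where $|E|$ is bounded away from zero.

For $j,k=0,\dots,n$, choose $t_j$ with $T_i(t_j)=jT/n$, and put $N_k=e^{Z+k}$ with $Z$ large. Then

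$$
M_{jk}:=\frac{N_k^{b+1}e^{jTZ/n}}{E(t_j)}\,\hat f_i(N_k,t_j)=\xi_k^{\,j}+O(e^{-\zeta'Z}),\qquad \xi_k=e^{-kT/n}.
$$

The rows of the inverse of the Vandermonde matrix $V=(\xi_k^{\,j})$ are the coefficients of the Lagrange polynomials [18]. Since $|\xi_k-\xi_l|\ge e^{-T}T|k-l|/n$ and $k!(n-k)!\ge(n/2e)^n$,

$$
\|V^{-1}\|_\infty\le\max_k\prod_{l\ne k}\frac{1+\xi_l}{|\xi_k-\xi_l|}\le Y^n,\qquad Y=\frac{4e^{1+T}}{T}.
$$

Every singular matrix therefore differs from $V$ by at least $Y^{-n}/(n+1)$ in some entry. Take $Z=Z_1n$, with $Z_1$ so large that the entries of $M-V$ are below half of this amount for every $n$.

Now form $M'$ in the same way as $M$, with the approximation in place of $f$. It has size $n+1$ and rank at most $n$, so it is singular. By (6), the entries of $M-M'$ are at most $C\mathcal E\,e^{b(Z+n)+TZ}$. Hence

$$
C\mathcal E\,e^{[(b+T)Z_1+b]n}\ge\frac{Y^{-n}}{2(n+1)},
$$

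which proves the claim. ∎

### 6.2 Arbitrary expansion variables

**Theorem 4.** *At any order, let $f_0$ be a standard input with $\Lambda_1\ne0$. Assume H($b$), and H($\delta'$) for some $\delta'>b$. Let $\chi$ be meromorphic in the unit disc, with $\chi(0)=0$. Suppose that the Taylor series of $f(\chi(w))$ at $w=0$ converges in $X$ throughout the disc. Then $\chi(w)=\tau>0$ implies*

$$
|w|\ge\frac{\tau}{\tau+2b}.
$$

So no analytic change of the evolution variable improves on the ratio that Theorem 2 gives with $\delta=b$.

*Proof.* Let $-\delta'<{\rm Re}\,\tau<-b$. By (21), we may apply (19) with $\theta_1={\rm Re}\,\tau+1/8$. With (22), this shows that $|\hat f_1(N,\tau)|$ is asymptotic to a positive multiple of $N^{-b-1-{\rm Re}\,\tau}$. By (6), these cannot be the moments of an element of $X$.

Let $U$ be the component containing $0$ of the set where $\chi$ is finite and ${\rm Re}\,\chi>-\delta'$. By the identity theorem, the sum of the series has moments $\hat f(N,\chi(w))$ on $U$.

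If ${\rm Re}\,\chi<-b$ at some point, join that point to $0$ by a path avoiding the poles. The path contains a point of $U$ with $-\delta'<{\rm Re}\,\chi<-b$, a contradiction. Thus ${\rm Re}\,\chi\ge-b$ and $\chi$ has no poles. The Schwarz lemma, applied to $\chi/(\chi+2b)$, gives the result. ∎

This also settles the convergence of the logarithmic ansatz. At LO it is the Taylor series $\sum_n\tau^nH^nf_0/n!$. Its radius of convergence in $X$ is at least $b$ by the proof of Theorem 2, and at most $b$ by Theorem 4 with $\chi$ linear.

For a standard input with $\Lambda_1\ne0$, the logarithmic series therefore has ratio $\tau/b$, against $\tau/(\tau+2b)$ for (11). It diverges in $X$ when

$$
\frac{4C}{\beta_0}\ln\frac{\alpha_s(Q_0)}{\alpha_s(Q)}>b, \tag{23}
$$

with $C=C_F$ for the non-singlet and $C=C_A$ for the singlet. The higher-order expansions of [2, 4, 5] contain the LO series as a subseries, so they cannot converge absolutely in $X$ beyond this point either.

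### 6.3 Arbitrary methods at leading order

Consider any LO algorithm that starts from $f_0$ and uses $n-1$ convolutions with $P_0$, together with linear combinations with scalar coefficients. Its output is $p(H)f_0$ for a polynomial $p$ of degree below $n$. This covers the logarithmic ansatz, polynomial Krylov methods, and explicit Runge–Kutta and multistep schemes with arbitrary steps.

**Theorem 5.** *At LO, let $f_0$ be a standard input with $\Lambda_1\ne0$. Fix $\tau>0$ and put $w=\tau/(\tau+2b)$. There is $c>0$ such that, for all $n\ge1$,*

$$
c\,n^{-1/2}w^n\le\inf_{\deg p<n}\|f(\tau)-p(H)f_0\|\le w^ne^{O(\sqrt n)}.
$$

*The upper bound is attained by (16) with $\delta=b$ and $W=0$.*

*Proof.* The upper bound is Theorem 2. For the lower bound, let $\mathcal E=\|f(\tau)-p(H)f_0\|$. Constants below are independent of $p$ and $n$.

By (8), for large real $N$ the matrix $\hat H(N)$ has a real eigenvalue $-z(N)$, continuous in $N$, with $z(N)=\ln N+O(1)$. In the singlet case its left eigenvector $v(N)$ tends to $(1,0)$, because the diagonal entries separate and the off-diagonal ones tend to zero. For one component take $v=1$. Then

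$$
v\cdot\big[\hat f(N,\tau)-p(\hat H)\hat f_0\big]=\big[e^{-\tau z}-p(-z)\big]\,v\cdot\hat f_0 .
$$

By (22), $|v\cdot\hat f_0|\ge c\,N^{-b-1}$. By (6), the left side is at most $C\mathcal E/N$ in modulus. Since $z(N)$ covers a half-line, a shift of $z$ yields a polynomial $\tilde p$ of degree below $n$ with

$$
e^{-bz}\,|e^{-\tau z}-\tilde p(z)|\le C\mathcal E\qquad(z\ge0). \tag{24}
$$

Put $b'=b+1/n$ and $w'=\tau/(\tau+2b')$. The Laguerre polynomials $L_k(2b'z)$ are orthogonal for the weight $e^{-2b'z}$, with squared norm $1/2b'$, and

$$
e^{-\tau z}=(1-w')\sum_{k\ge0}w'^k\,L_k(2b'z).
$$

The polynomial $\tilde p$ cannot change the term $k=n$. Using (24),

$$
\frac{(1-w')^2\,w'^{2n}}{2b'}\le\int_0^\infty e^{-2b'z}|e^{-\tau z}-\tilde p(z)|^2\,dz\le\frac n2\,C^2\mathcal E^2 .
$$

Finally, $w'^n\ge w^ne^{-2/(\tau+2b)}$, and the lower bound follows. ∎

If all the $P_k$ are proportional to $P_0$, our assumptions hold and (5) is the LO equation. At higher orders, therefore, no method built from $n-1$ successive convolutions with the kernels can guarantee a better ratio for all kernels of the form (2).

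## 7 Description of the Algorithm

1. Choose $\delta\le s$ so that H($\delta$) holds, using (14), and set $\gamma=1$. If this is not possible, use the sector of Theorem 1.
2. Compute the numbers $\phi_{k,j}$.
3. Generate $F_1,\dots,F_{n-1}$ from (12), with the plus distributions subtracted as in (15).
4. For each final scale, compute $w$ from (4) and (10), and sum (11).

**Sum rule.** For $n\ge1$, each $F_n$ is a sum of terms $P_k\otimes(\cdots)$. If $\sigma<2$, every partial sum in the unpolarized singlet sector therefore conserves momentum exactly.

**Thresholds.** The series is restarted at each quark mass. Since $I^{s'}$ commutes with the kernels, Theorems 1 and 2 remain true with $X$ and $X_s$ replaced by $X_{s'}$ and $X_{s'+s}$. Matching kernels of the form (2) cost an arbitrarily small amount of smoothness. Giving each stage a share of $s$ preserves geometric convergence across finitely many thresholds.

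**Numerical errors.** Let $\tilde f$ be the polynomial in $w$ that is actually computed, with coefficients in some $X_{s'}$. Let $\mathcal R$ be its residual in (5). On the real path $\Theta\ge0$, and $\|I^\Theta\|\le1$ by (7), so the evolution operator has norm at most $e^{\kappa\tau}$. Duhamel's formula gives

$$
\|f(\tau)-\tilde f(\tau)\|\le e^{\kappa\tau}\Big[\|f_0-\tilde f(0)\|+\int_0^\tau\|\mathcal R\|\,d\tau'\Big].
$$

This bound includes interpolation and rounding errors.

## 8 Conclusions

One recursion relation solves the untruncated evolution equations in $x$-space, in every leading-twist sector and at every order. It converges at all scales, and it needs $O(\ln(1/\epsilon))$ functions and convolutions, which is the least possible order for the number of functions. For inputs vanishing as $(1-x)^b$ (in the singlet case, with a gluon of that exponent), its ratio is $\tau/(\tau+2b)$ whenever H($b$) holds. This ratio is optimal among all convolution methods at LO, and among all power series at any order under the hypotheses of Theorem 4.

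These results concern exact convolutions and the weighted uniform norm. At a fixed $x<1$, or on a fixed grid, the logarithmic series may converge where (23) excludes uniform convergence. The factor $e^{2\mu\sqrt n}$ can be large, so the theorems do not establish a gain in running time at a given moderate accuracy. When (14) forces $\delta<b$, as in the example of Section 4, we have proved the optimal order but not the optimal ratio.

## Appendix A: Properties of the Kernels

Put $y=\ln(1/x)$. Binet's formula for $\Gamma'/\Gamma$ gives the moments of the plus distribution as

$$
-\frac{\Gamma'(N)}{\Gamma(N)}-\gamma_E=-\ln N-\gamma_E+\hat\omega(N),\qquad \omega=\frac1{1-e^{-y}}-\frac1y .
$$

Both $\omega$ and $d\omega/dy$ are bounded, so $\tilde R_k=R_k+A_k\omega$ satisfies (3).

Fix $\sigma_0<\sigma'<\sigma$. Split the Mellin integral of $\tilde R_k$ at $y=1/|N|$ and integrate the outer part by parts. By (3), its moments are $O(|N|^{-5/6})$ on ${\rm Re}\,N\ge\sigma'$. Multiplying them by $(N/\sigma)^{1/4}$ defines $\hat S_k$, which is holomorphic and $O(|N|^{-7/12})$ there.

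Thus $\hat S_k$ belongs to the Hardy space $H^2$ of this half-plane. By the Paley–Wiener theorem it is the transform of a kernel with $\int_0^1x^{2\sigma'-1}|S_k|^2dx<\infty$. The Cauchy–Schwarz inequality gives $|S_k|_1<\infty$. This proves (8), with $B_k'=B_k-A_k(\gamma_E+\ln\sigma)$.

Now let $F=I^sG\in X_s$, extended by zero to $y<0$. The $L^1$ modulus of continuity of the kernel of $I^s$ gives

$$
|F(y)-F(y-t)|\le C\,t^{\min(s,1)}e^{\sigma y}\|G\|\qquad(0<t\le1).
$$

The subtracted integral in (15) therefore converges absolutely. By Fubini's theorem, $P_k\otimes F$ has moments $\hat P_k\hat F$ for ${\rm Re}\,N>\sigma$.

The operator $\partial_\theta I^\theta$ is bounded on $X$ for $\theta>0$, and it multiplies moments by $-\ln(N/\sigma)\,(N/\sigma)^{-\theta}$. Taking $\theta=s-s'$ in (8) shows that $P_k$ maps $X_s$ boundedly into $X_{s'}$. Every step of (12) is thus well defined.

## Appendix B: Standard Inputs

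For $\alpha<\sigma$, the moments of $x^{-\alpha}(1-x)^b$ are

$$
\frac{\Gamma(b+1)\,\Gamma(N-\alpha)}{\Gamma(N-\alpha+b+1)}=\Gamma(b+1)\,N^{-b-1}\big[1+O(|N|^{-1})\big]
$$

on ${\rm Re}\,N\ge\sigma$, by Stirling's formula. Summing such terms gives (22).

Multiplying by $(N/\sigma)^b$ leaves a multiple of $1/N$ and a holomorphic remainder that is $O(|N|^{-2})$. The first is the transform of a constant. The second is integrable on ${\rm Re}\,N=\sigma$, so its inverse transform is $O(x^{-\sigma})$, and it vanishes for $x>1$. Both lie in $X$, so $x^{-\alpha}(1-x)^b\in X_b$. Terms with $b'>b$ lie in $X_{b'}\subset X_b$.
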